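\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\QED}{\hfill\rule{1.3ex}{1.3ex}\medskip}
\newcommand{\el}{\eta_{\mathrm{lin}}}
\newcommand{\bA}{\mathbf{A}}
\allowdisplaybreaks

\begin{document}
\title{The Download Cost of Private Information Retrieval\\ with Several Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multi-message private information retrieval (PIR), a user retrieves $P$ out of $K$ messages from $N$ non-communicating replicated databases, and no single database may learn anything about the demand. The optimal download cost is known when $P\ge K/2$ or $P$ divides $K$. We study the remaining cases. With a new scheme and new converse arguments, we find the exact optimal cost of linear schemes for $P=2$ and every $K$, and for $K=2P+1$ and every $P$, with $N$ arbitrary. For every $P$, we find the leading term by which the optimal linear cost differs from its limit as $K\to\infty$. Finally, we show that the lower bound of Banawan and Ulukus is not tight in any of the remaining cases, even if nonlinear schemes are allowed.
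\end{abstract}

\section{Introduction}

\subsection{Private Information Retrieval}
PIR was introduced by Chor, Goldreich, Kushilevitz and Sudan \cite{CGKS}. Each of $N$ non-communicating databases stores the same $K$ messages, and a user wants one message without revealing which. For long messages the natural measure of efficiency is the download cost, the number of symbols downloaded per desired symbol. Using a connection with blind interference alignment, Sun and Jafar \cite{BIA} showed that the optimal cost for $K=2$ is $1+1/N$. They later showed that for general $K$ it is $1+1/N+\cdots+1/N^{K-1}$ \cite{SJ}.

\subsection{Retrieving Several Messages}
Banawan and Ulukus \cite{BU} extended the problem to a user who wants $P$ messages. Writing $K=qP+r$ with $0\le r<P$, they proved that every scheme has cost at least
\begin{equation}\label{eq:eta0}
\eta_0=1+\frac1N+\cdots+\frac1{N^{q-1}}+\frac{r}{PN^q}.
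\end{equation}
They attained this bound for $K\le 2P$ with MDS-coded mixtures of all messages, and for $r=0$ with sums of message symbols. These results contain those of \cite{BIA,SJ}.

The cases $q\ge2$, $r>0$ have remained open. Better linear schemes for some of them were found by Wang, Heidarzadeh and Sprintson \cite{WHS1,WHS2,HWS}. To our knowledge, the bound (\ref{eq:eta0}) has not been improved, even for linear schemes; see \cite{IH} for a recent account.

\subsection{Overview of Contribution}
We improve both sides. The table shows the smallest open case, $K=5$, $P=2$, $N=2$.

\begin{center}
\begin{tabular}{l|c|c}
 & Previously known & This paper\\ \hline
Achievable cost & $28/17$ \cite{BU}, \ $135/82\approx1.6463$ \cite{HWS} & $23/14\approx1.6429$\\
Lower bound, linear schemes & $13/8=1.625$ \cite{BU} & $23/14\approx1.6429$\\
Lower bound, all schemes & $13/8=1.625$ \cite{BU} & $75/46\approx1.6304$
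\end{tabular}
\end{center}

Our scheme combines the two constructions of \cite{BU}, which were used there in separate regimes. The new step is that differences between sums from different databases reveal the interference in the MDS-coded mixtures. Privacy comes from random invertible precoding, as in \cite{TPIR}.

The earlier converse compares the answers after conditioning on whole messages. Our linear converse also compares them on other subspaces of the interference, such as the span of the interfering symbols that involve only one message. Our converse for general schemes imitates this with a conditionally independent copy of a message, the device of Zhang and Yeung \cite{ZY}. Converses specific to linear PIR schemes were used earlier for the storage--download tradeoff \cite{TSC}.

\section{System Model}
The messages $W_1,\dots,W_K$ are independent and uniform on $\mathbb F^L$, where $\mathbb F$ is a finite field. Each of $N\ge2$ databases stores all of them. We write $[K]=\{1,\dots,K\}$, $W_S=(W_i)_{i\in S}$, and $S+i$, $S-i$ for $S\cup\{i\}$, $S\setminus\{i\}$. Entropies are measured in units of one message.

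To retrieve $W_D$, where $D\subset[K]$ and $|D|=P$, the user generates queries $Q_1^{[D]},\dots,Q_N^{[D]}$ independently of the messages. Database $n$ returns an answer $A_n^{[D]}$, which is a function of $Q_n^{[D]}$ and the messages. We require
\begin{align*}
&\text{[Correctness]} && H\big(W_D\mid A_{1:N}^{[D]},Q_{1:N}^{[D]}\big)=0,\\
&\text{[Privacy]} && \text{for each $n$, the distribution of $Q_n^{[D]}$ does not depend on $D$.}
\end{align*}
The download cost is
\[
\eta=\frac1P\sum_{n=1}^N H\big(A_n^{[D]}\mid Q_n^{[D]}\big),
\]
and its reciprocal is the rate. Our scheme has answers of fixed length, so all results also hold with $H(A_n^{[D]})$ in this definition, as in \cite{BIA}.

A scheme is \emph{linear} if, for each value of the query, the answer is an $\mathbb F$-linear function of the messages. The length of the answer may depend on the query. Let $\eta^*$ be the infimum of $\eta$ over all schemes, and $\el$ the infimum over linear schemes. In both, $\mathbb F$ and $L$ are arbitrary.

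\section{Main Results}

\begin{theorem}\label{thm:lin}
Let $N\ge2$.
\begin{enumerate}
\item[(a)] For $P=2$ and odd $K\ge5$,
\[
\el=\frac{N}{N-1}\left(1-\frac{1+\tau^{K-2}}{1-\tau^{K-2}}\,N^{-K/2}\right),\qquad \tau=\frac{\sqrt N-1}{\sqrt N+1}.
\]
\item[(b)] For every $P$ and $K=2P+1$,
\[
\el=1+\frac1N+\frac{2}{N\big((P+1)N+P-1\big)}.
\]
\item[(c)] For every fixed $P$, as $K\to\infty$,
\[
\el=\frac N{N-1}\Big(1-(1+o(1))\,N^{-K/P}\Big).
\]
\end{enumerate}
\end{theorem}

Together with \cite{BU}, part (a) determines $\el$ for two demands and all $K,N$. For comparison with (c), the bound $\eta_0$ has the constant $N^{r/P}\big(1-\frac rP(1-\frac1N)\big)$ in place of $1+o(1)$, and this constant exceeds $1$ whenever $r>0$.

\begin{theorem}\label{thm:gen}
Let $N\ge2$ and $K=qP+r$, with $q\ge2$ and $0<r<P$. Then
\[
\eta^*\ge\eta_0+\frac{N-1}{4P^4N^{q+1}}.
\]
For $K=5$, $P=2$, $N=2$ we have $\eta^*\ge75/46$.
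\end{theorem}

Hence $\eta^*=\eta_0$ holds exactly in the cases settled in \cite{BU}. We illustrate Theorem \ref{thm:lin} on the smallest open case before proving it.

\subsection{$K=5$, $P=2$, $N=2$: $\el=23/14$}

\subsubsection{Achievability}
Let $L=28$. A \emph{symbol} of a message is a linear form in its entries. Each database returns 4 single symbols of each message, 2 sums for each pair of messages, and 3 blocks. A block is a fixed $2\times5$ MDS matrix applied to one symbol of each message. The download is $2(20+20+6)=92$ for $56$ desired symbols.

Suppose $D=\{1,2\}$. At each database, an undesired message appears in 4 sums with a desired message. These sums reuse its 4 single symbols from the other database, so their interference can be cancelled.

In block $k$, both databases use the same undesired symbols $y_k=(y_{3,k},y_{4,k},y_{5,k})$. The interference consists of the values $\langle c,y_k\rangle$, with $c$ in a $[3,2]$ MDS code. This code has words $c^{34},c^{35},c^{45}$ of weight two, and any two of them form a basis. The 6 sums of undesired pairs at Database 2 are the corresponding sums at Database 1, plus
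\[
\langle c^{34},y_1\rangle,\ \langle c^{35},y_1\rangle,\ \langle c^{34},y_2\rangle,\ \langle c^{45},y_2\rangle,\ \langle c^{35},y_3\rangle,\ \langle c^{45},y_3\rangle,
\]
respectively. Each is still a sum over the same pair. By subtraction the user learns all interference in the blocks. Each database thus gives $8+2+12+6=28$ equations in $W_1,W_2$ alone. Section \ref{sec:inner} verifies their independence, and privacy.

\subsubsection{Converse}
For this illustration only, assume that the two answers are independent and carry the same interference space $U$. Let $v(s)$ be the average dimension, divided by $L$, of the part of an answer that involves only $s$ given messages. The assumptions give $v(2)=2-\eta$, and correctness gives $v(3)\le\eta-1$.

The forms in $U$ that involve one message span a space $U_0$ of dimension $3(v(3)-v(2))$. By independence, an answer contains at most half of $U_0$ on average. Lemma \ref{lem:peel} below shows that it contains a part of dimension at least $3v(2)-v(3)$. Hence $9v(2)\le5v(3)$, which gives $\eta\ge23/14$. The next section makes neither assumption.

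\section{Proof of Theorem \ref{thm:lin}}

\subsection{Outer Bound}\label{sec:outer}
We start with an arbitrary scheme. Draw a uniform permutation $\pi$ of $[K]$, run the scheme with demand $\pi([P])$, and rename message $\pi(i)$ as $i$. The demand is now $D=[P]$, and we put $T=[K]\setminus D$. Let $\bA=A_{1:N}$, and let $A=A_n$ for an independent uniform index $n$. All entropies are conditioned on $\pi$, $n$ and all queries.

By privacy, $\pi$ is independent of each single query. So an average quantity that involves only one answer is invariant under all permutations of the message indices. A quantity that involves all answers is invariant under the permutations that preserve $D$. For $|M|=m$ we may therefore define
\[
f(m)=H(A\mid W_{[K]\setminus M})\quad(M\subseteq[K]),\qquad F(m)=H(\bA\mid W_{[K]\setminus M})\quad(M\subseteq T).
\]
Note that $\eta=Nf(K)/P$. The first lemma is the argument of \cite{SJ,BU}.

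\begin{lemma}\label{lem:basic}
The function $f$ is nondecreasing and concave, with $f(0)=0$. For $0\le m\le K-P$,
\begin{equation}\label{eq:basic}
Nf(P+m)\ge P+F(m)\ge P+f(m).
\end{equation}
\end{lemma}
{\it Proof:} Concavity follows from submodularity of entropy and independence of the messages. For $S=T\setminus M$, correctness gives $\sum_nH(A_n|W_S)\ge H(\bA|W_S)=P+F(m)$. \QED

Put $\theta=N^{-1/P}$ and $h(m)=\frac P{N-1}-f(m)$. Then
\begin{equation}\label{eq:h}
\eta=\frac N{N-1}\Big(1-\frac{h(K)}{h(0)}\Big),\qquad \epsilon(m):=h(m)-Nh(m+P)=Nf(m+P)-P-f(m)\ge0.
\end{equation}

From now on the scheme is linear. Let $X_i$ be the space of linear forms in $W_i$, and let $X_S=\bigoplus_{i\in S}X_i$. Let $V_n\subseteq X_{[K]}$ be the span of the forms in $A_n$, and write $V=V_n$ for the random index $n$. For a subspace $Y$, let $Y[M]$ consist of the elements of $Y$ whose components in $M$ vanish. The symbol $\dim$ denotes the expected dimension divided by $L$.

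Correctness means that $Z=\sum_nV_n$ contains $X_D$. Thus $Z=X_D\oplus U$, where the \emph{interference space} $U$ is the projection of $Z$ to $X_T$. We have $f(m)=\dim V/V[M]$ and $F(m)=\dim U/U[M]$.

\begin{lemma}\label{lem:key}
For any subspace $Y\subseteq U$, which may depend on $\pi$ and all the queries,
\[
N\dim V/(V\cap Y)\ge P+\dim U/Y.
\]
\end{lemma}
{\it Proof:} Addition maps $\bigoplus_nV_n/(V_n\cap Y)$ onto $Z/Y$. \QED

The choice $Y=U[M]$ gives (\ref{eq:basic}). We will use sums of such subspaces. For disjoint sets $M,B$ of sizes $a$ and $b\ge1$, define
\[
g(a,b)=\dim\Big(V[M]\Big/\sum_{j\in B}V[M+j]\Big).
\]
Then $g(a,b)\ge0$ and $g(a,1)=h(a)-h(a+1)$. For $i\notin M\cup B$,
\begin{equation}\label{eq:g}
g(a,b)-g(a,b+1)=\dim\Big(V[M+i]\Big/\Big(V[M+i]\cap\sum_{j\in B}V[M+j]\Big)\Big).
\end{equation}
If $M,B\subseteq T$, $i\in D$ and $M'=M\cup(D-i)$, then
\begin{equation}\label{eq:incl}
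V[M'+i]\cap\sum_{j\in B}V[M'+j]\ \subseteq\ V\cap\sum_{j\in B}U[M+j].
\end{equation}
Indeed, an element of the left side equals its own projection to $X_T$, and $V[M'+j]$ projects into $U[M+j]$.

\subsubsection{Two demands}
Let $P=2$, and let $K\ge5$ be odd. Fix $l\in T$. For $B\subseteq T-l$ of size $b\ge1$, put
\[
Y_B=\sum_{j\in B}U[\{l,j\}],\qquad c_b=\dim U/Y_B.
\]
By (\ref{eq:g}) and (\ref{eq:incl}) with $M=\{l\}$, the codimension of $V\cap Y_B$ in $V$ is at most $f(3)+g(2,b)-g(2,b+1)$. Lemma \ref{lem:key} gives
\begin{equation}\label{eq:rec1}
N\big(f(3)+g(2,b)-g(2,b+1)\big)\ge2+c_b\qquad(1\le b\le K-3).
\end{equation}

Let $\delta=F(K-2)-f(K-2)\ge0$. This is the codimension in $U$ of the projection of $V$. Take $k\in T\setminus(B+l)$. Then $c_b-c_{b+1}$ is the codimension of $U[\{l,k\}]\cap Y_B$ in $U[\{l,k\}]$. The projection of $V[\{l,k\}]$ has codimension at most $\delta$ in $U[\{l,k\}]$, and the subspace $\sum_{j\in B}V[\{l,k,j\}]$ projects into $Y_B$. Hence
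\begin{equation}\label{eq:rec2}
c_b-c_{b+1}\le g(2,b)+\delta\qquad(1\le b\le K-4).
\end{equation}

Define $\phi_b=g(2,b)+\delta$ and $\chi_b=Nf(3)-2-c_b$ for $b\ge1$. Define also $\phi_0=h(2)+\delta$ and $\chi_0=-Nh(3)$. Then
\[
\phi_{b+1}\le\phi_b+\chi_b/N\quad(0\le b\le K-3),\qquad \chi_{b+1}\le\phi_b+\chi_b\quad(0\le b\le K-4).
\]
For $b\ge1$ these are (\ref{eq:rec1}) and (\ref{eq:rec2}). For $b=0$ they follow from $g(2,1)=h(2)-h(3)$ and $c_1=F(2)\ge f(2)$.

The matrix $\left(\begin{smallmatrix}1&1/N\\1&1\end{smallmatrix}\right)$ has nonnegative entries and eigenvalues $1\pm\theta$. We can therefore iterate the inequalities:
\[
0\le2\phi_{K-2}\le(1+\theta)^{K-2}(\phi_0+\theta\chi_0)+(1-\theta)^{K-2}(\phi_0-\theta\chi_0).
\]
Since $\tau=(1-\theta)/(1+\theta)$, this rearranges to
\[
h(3)\le\rho\,(h(2)+\delta),\qquad \rho=\theta\,\frac{1+\tau^{K-2}}{1-\tau^{K-2}}\le\theta\,\frac{1+\tau}{1-\tau}=1.
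\]
By (\ref{eq:basic}), $Nh(K)\le h(K-2)-\delta$. Using (\ref{eq:h}) along the odd integers, and then $\rho\le1$,
\[
Nh(K)\le N^{-(K-5)/2}\rho\,(h(2)+\delta)-\delta\le N^{-(K-5)/2}\rho\,h(0)/N.
\]
By (\ref{eq:h}), this is the lower bound in (a).

\subsubsection{$K=2P+1$}
Write $V_S=V\cap X_S$ and $v(s)=\dim V_S=f(K)-f(K-s)$ for $|S|=s$. Let $U_0=\bigoplus_{t\in T}(U\cap X_t)$. Since $|T|=P+1$, we have $\dim U_0=(P+1)\big(F(P+1)-F(P)\big)$.

\begin{lemma}\label{lem:peel}
$\dim(V\cap U_0)\ge(P+1)v(P)-(P-1)v(P+1)$.
\end{lemma}
{\it Proof:} We split off the components of an element of $V_T$ one at a time. Write $T=\{t_0,\dots,t_P\}$, $S_k=\{t_k,\dots,t_P\}$ and $S_{P+1}=\emptyset$. For $S\subseteq T$ and $0\le k\le P$, let $E_k(S)$ be the projection of $V_{S\cup[k]}$ to $X_S$, where $[0]=\emptyset$. It lies in $U$, grows with $k$, and has dimension $v(|S|+k)-v(k)$. Hence
\[
E_k'=E_k(\{t_k\})\oplus E_k(S_{k+1})
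\]
is a subspace of $E_k(S_k)$ of codimension $v(P+1)-v(P)-v(k+1)+v(k)$.

Start with $C_0=V_T$. Let $C_{k+1}$ consist of the elements of $C_k$ whose projection to $X_{S_k}$ lies in $E_k'$. By induction, $C_k$ projects into $E_k(S_k)$ for each $k\le P$. So the codimension of $C_{k+1}$ in $C_k$ is at most that of $E_k'$ in $E_k(S_k)$. Summing over $0\le k\le P$,
\[
\dim C_{P+1}\ge2v(P+1)-(P+1)\big(v(P+1)-v(P)\big).
\]
Every component of an element of $C_{P+1}$ lies in $U$, so $C_{P+1}\subseteq V\cap U_0$. \QED

Lemmas \ref{lem:key} and \ref{lem:peel} with $Y=U_0$ give
\[
N\big[(P+1)f(P+1)-(P-1)f(P)-f(K)\big]\ge P+(P+1)F(P)-PF(P+1).
\]
Put $\xi=Nf(K)-P$. By (\ref{eq:basic}), $f(P+1)\le F(P+1)\le\xi$ and $F(P)\ge f(P)\ge P/N$. Substituting,
\[
\big((P+1)N+P-1\big)\,\xi\ge P(P+1)(1+1/N).
\]
Since $\eta=1+\xi/P$, this is the lower bound in (b).

\subsubsection{Many messages}
We show that $g(a,b)$ is close to the $b$-th difference of $h$ wherever (\ref{eq:basic}) is nearly tight.

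\begin{lemma}\label{lem:diff}
For $a\ge P-1$, $b\ge1$ and $a+b\le K-P$,
\[
\sum_{s=0}^b(-1)^s\binom bs h(a+s)\ge-b\,2^b\max_{a-P+2\le m\le a+b}\epsilon(m).
\]
\end{lemma}
{\it Proof:} Take disjoint $M,B\subseteq T$ with $|M|=a-P+1$ and $|B|=b$. Let $i$ and $M'$ be as in (\ref{eq:incl}), so that $|M'|=a$. By (\ref{eq:g}),
\begin{equation}\label{eq:x}
g(a,b+1)=g(a,b)-g(a+1,b)+x(a,b),
\end{equation}
where $x(a,b)\ge0$ is the codimension of $\sum_{j\in B}V[M'+i+j]$ in the left side of (\ref{eq:incl}).

For $Y\subseteq U$, let $\Gamma(Y)$ be the preimage of $Y$ under the addition map $\bigoplus_nV_n\to Z$. The subspace $\Delta_j=\bigoplus_nV_n[M'+i+j]$ lies in $\Gamma(U[M+j])$, with codimension
\[
Nf(a+2)-P-F(a-P+2)\le\epsilon(a-P+2).
\]
Now let $Y=\sum_{j\in B}U[M+j]$. The addition map is onto, so $\Gamma(Y)=\sum_j\Gamma(U[M+j])$. Thus $\sum_j\Delta_j$ has codimension at most $b\,\epsilon(a-P+2)$ in $\Gamma(Y)$. Since $\Gamma(Y)$ contains $\bigoplus_n(V_n\cap Y)$, the inclusion (\ref{eq:incl}) gives $Nx(a,b)\le b\,\epsilon(a-P+2)$.

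Finally, iterate (\ref{eq:x}) from $g(a,1)=h(a)-h(a+1)$. This writes $g(a,b)\ge0$ as the alternating sum in the lemma, plus at most $2^b$ terms $\pm x(a',b')$ with $a'\ge a$ and $a'+b'<a+b$. \QED

Put $\omega(m)=\theta^{-m}h(m)/h(0)$, so that $\epsilon(m)=h(0)\theta^m\big(\omega(m)-\omega(m+P)\big)$. Then $\omega$ is nonincreasing along each residue class modulo $P$, with $\omega(0)=1$ and $\omega\le N$. We must show that $\limsup\omega(K)\le1$ along every sequence of linear schemes with $K\to\infty$. We may assume that $P\ge2$ and $\omega(K)\ge1$. Then $\omega$ is positive everywhere, because $h$ is nonincreasing.

Fix $b$. The nonnegative numbers $\omega(m)-\omega(m+P)$ have sum at most $PN$. So each scheme has an interval $[m_0,m_0+b+3P]\subseteq[0,K-P]$, with $P\mid m_0$, on which their sum is $O(1/K)$. Pass to a subsequence along which $\omega(K)$ tends to its upper limit and $\omega(m_0+t)\to\bar\omega(t)$ for $0\le t\le b+3P$. The limit extends to a $P$-periodic function $\bar\omega(t)=\sum_{\zeta^P=1}\hat\omega_\zeta\zeta^t$.

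Apply Lemma \ref{lem:diff} with $a=m_0+t$ for $P\le t<2P$, divide by $h(0)\theta^a$, and take the limit. We obtain
\[
\sum_{\zeta^P=1}\hat\omega_\zeta(1-\theta\zeta)^b\zeta^t\ge0\qquad\text{for all }t.
\]
The Fourier coefficients of a nonnegative function are bounded by its mean. So for $\zeta\ne1$ we have $|\hat\omega_\zeta|\le N\lambda^b$, where $\lambda=\max_{\zeta\ne1}(1-\theta)/|1-\theta\zeta|<1$. Monotonicity along residue classes gives $\bar\omega(0)\le1$ and $\limsup\omega(K)\le\max_t\bar\omega(t)$. Hence $\limsup\omega(K)\le1+2PN\lambda^b$. Letting $b\to\infty$ proves the lower bound in (c).

\subsection{Inner Bound}\label{sec:inner}
We give one scheme for all $K\ge2P$. Let $e=K-2P+1$. Choose $\alpha_e>0$, put $\alpha_d=0$ for $d>e$, and define
\begin{equation}\label{eq:alpha}
(N-1)\alpha_d=\sum_{t=1}^P\binom Pt\alpha_{d+t}\qquad(0\le d<e).
\end{equation}
This is the recurrence of \cite{BU}, with different initial values. Put $\gamma=(N-1)\alpha_e/e$ and $\beta=\gamma\binom{K-P}P$, so that $P\beta=(N-1)\alpha_e\binom{K-P}e$. Scale $\alpha_e$ so that $\gamma$ and all $\alpha_d$ are integer multiples of $P!$.

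Let $\Lambda(k)=\sum_{d\ge0}\alpha_d\binom kd$. Vandermonde's identity and (\ref{eq:alpha}) give
\begin{equation}\label{eq:Lambda}
\Lambda(k+P)=N\Lambda(k)-(N-1)\alpha_e\binom ke.
\end{equation}
In particular, $\Lambda(K)+P\beta=N\Lambda(K-P)$. We take $L=N(N-1)\Lambda(K-P)/P$ and a sufficiently large field.

\paragraph{Form of the answers.}
Fix a $P\times K$ matrix $G$ whose $P\times P$ minors are all nonzero. For each nonempty $S\subseteq[K]$, each database returns $\alpha_{|S|}$ \emph{sums} $\sum_{i\in S}x_i$, where $x_i\in X_i$. It also returns $\beta$ \emph{blocks} $G(x_1,\dots,x_K)^{\mathsf T}$. Each message thus occupies $\ell=\Lambda(K)-\Lambda(K-1)+\beta$ positions. The query lists, for each message, the $\ell\times L$ matrix of the forms in these positions.

Since $\Lambda$ is convex on the nonnegative integers, (\ref{eq:Lambda}) gives
\[
\ell\le\frac{\Lambda(K+P)-\Lambda(K)}P+\beta\le\frac{(N-1)(\Lambda(K)+P\beta)}P=L.
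\]

\paragraph{Undesired symbols.}
Let $T=[K]\setminus D$. A \emph{fresh} form is one that is linearly independent of all forms chosen earlier for the same message.

First take $S\subseteq T$ with $1\le|S|<e$. At each database, the $\alpha_{|S|}$ sums over $S$ use fresh forms. By (\ref{eq:alpha}), each database also has $(N-1)\alpha_{|S|}$ sums that meet $D$ and whose undesired part is supported on $S$. These undesired parts copy the sums over $S$ at the other databases, each exactly once. The user can therefore cancel them.

Next, block $k$ uses fresh forms $y_k=(y_{i,k})_{i\in T}$, the same at all databases. Its interference is determined by the values $\langle c,y_k\rangle$, where $c$ ranges over the $[K-P,P]$ MDS code generated by the columns of $G$ in $T$. Label each block with a $P$-subset $J$ of $T$, using every label $\gamma$ times. For $j\in J$, let $c^{J,j}$ be a nonzero codeword that vanishes on $J-j$. Its support is $T\setminus(J-j)$, of size $e$. For fixed $J$, these $P$ codewords form a basis of the code.

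Each $e$-subset $S$ of $T$ is the support of $c^{J,j}$ for exactly $e\gamma=(N-1)\alpha_e$ pairs $(k,j)$, where $J$ is the label of block $k$. Match these pairs with the sums over $S$ at Databases $2,\dots,N$. At Database 1, the $\alpha_e$ sums over $S$ use fresh forms $x_i$. The corresponding sum at another database, matched with $(k,j)$, uses the forms $x_i+c_i^{J,j}y_{i,k}$. The difference of the two sums is $\langle c^{J,j},y_k\rangle$. So the user learns all interference in all blocks.

At each database, the $\ell$ forms of an undesired message are obtained from all its fresh forms by a unitriangular transformation. So $\ell\le L$ fresh forms suffice, and every such query matrix has rank $\ell$.

\paragraph{Desired symbols.}
After cancellation, the user knows the desired part of every sum that meets $D$. Inverting a minor of $G$ gives the $P$ desired symbols of every block. The total number of equations is
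\[
N\big(\Lambda(K)-\Lambda(K-P)+P\beta\big)=PL.
\]
Treat the coefficients of all desired forms as indeterminates. For each nonempty $R\subseteq D$, distribute the sums whose desired part is supported on $R$ equally among the messages in $R$. Counting also its block symbols, each desired message then receives $L$ equations, by symmetry. Put distinct coordinate forms in these $L$ positions and zero in the others. The system becomes invertible, so its determinant is a nonzero polynomial.

Since $\ell\le L$, each query matrix of a desired message also has an $\ell\times\ell$ minor that is a nonzero polynomial. Over a large field, we can choose coefficients that make all these polynomials nonzero.

\paragraph{Privacy.}
For each message $i$, the user draws an independent uniform $R_i\in\mathrm{GL}_L(\mathbb F)$ and multiplies all query matrices of message $i$ on the right by $R_i$. This does not affect decodability. Whatever $D$ is, each database sees $K$ independent uniform $\ell\times L$ matrices of rank $\ell$.

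\paragraph{Cost.}
Each answer has length $\Lambda(K)-\alpha_0+P\beta=N\Lambda(K-P)-\alpha_0$. The cost is therefore at most
\begin{equation}\label{eq:cost}
\frac N{N-1}\Big(1-\frac{\alpha_0}{N\Lambda(K-P)}\Big).
\end{equation}
For $K=2P+1$, up to scaling, $\alpha_2=(N-1)^2$, $\alpha_1=P(N-1)$ and $\alpha_0=\frac P2\big((P-1)N+P+1\big)$. Then $\Lambda(P+1)=\frac{PN}2\big((P+1)N+P-1\big)$, and (\ref{eq:cost}) is the value in (b).

In general, put $z_\zeta=\zeta N^{1/P}-1$ for $\zeta^P=1$. The sequence $\sum_\zeta\zeta z_\zeta^{\,d-e-1}$ satisfies (\ref{eq:alpha}), because $(1+z_\zeta)^P=N$. It vanishes for $e<d<e+P$ and is positive for $d=e$. So it is proportional to $\alpha_d$ for $0\le d\le K-P$, and the binomial theorem gives
\[
\frac{\alpha_0}{N\Lambda(K-P)}=N^{-K/P}\,\frac{\sum_\zeta\zeta\,z_\zeta^{-e-1}}{\sum_\zeta\zeta^{K+1}z_\zeta^{-e-1}}.
\]
For $P=2$ and odd $K$, the last fraction is $(1+\tau^{K-2})/(1-\tau^{K-2})$, which proves (a). For any $P$ it tends to $1$ as $K\to\infty$, since $|z_\zeta|>z_1$ for $\zeta\ne1$. This proves (c). \QED

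\section{Proof of Theorem \ref{thm:gen}}
We return to an arbitrary scheme, with $f$ and $F$ as in Section \ref{sec:outer}. Put
\[
\sigma=Nf(2P+r)-P-\frac PN-\frac r{N^2}.
\]
Iterating (\ref{eq:basic}) gives $\eta\ge\eta_0+\sigma/(PN^{q-2})$. It therefore suffices to show that $\sigma\ge(N-1)/(4N^3P^3)$. Condition throughout on $K-2P-r$ fixed undesired messages, and remove them from $T$, so that $|T|=P+r$. This changes none of the values of $f$ and $F$ used below.

By Lemma \ref{lem:basic}, $f(m)\ge m/N$ for $m\le P$. Hence
\[
u(m)=f(P+m)-\frac PN-\frac m{N^2}\qquad(0\le m\le P)
\]
is nonnegative and concave, and $u(r)\le\sigma$ by (\ref{eq:basic}). Since $0<r<P$, concavity gives $0\le u(m)\le P\sigma$ for all $m$.

\paragraph{A copy of one message.}
Fix $y\in T$. Let $Y$ be drawn from the conditional distribution of $W_y$ given $\bA$, conditionally independently of the messages. Put
\[
c=I(Y;\bA)=I(W_y;\bA)=F(P+r)-F(P+r-1).
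\]
By (\ref{eq:basic}) and $u(r-1)\ge0$, we have $c\le N^{-2}+\sigma$.

For $C\subseteq(D\cup T)-y$, let $\psi(C)=I(Y;A,W_C)$. This is nondecreasing in $C$, and it is at most $c$ by data processing. For $0\le t\le r$, let $d_t=c-\psi(C)$, where $C$ has $t$ elements in $T-y$ and $r-t$ elements in $D$. By symmetry, $d_t$ does not depend on the choice of $C$.

If $t=0$, then $(A,W_C)$ is a function of $\bA$, so we may replace $Y$ by $W_y$. This gives
\begin{equation}\label{eq:d0}
c-d_0=f(2P)-f(2P-1)=N^{-2}+u(P)-u(P-1).
\end{equation}
Thus $c\ge N^{-2}-P\sigma$ and $d_0\le(P+1)\sigma$.

\paragraph{Replacing desired messages by undesired ones.}
Let $t\ge1$, $E=D\setminus C$ and $m=|E|=P-r+t\ge2$. For $i\in E$, monotonicity gives $\psi(C+i)\ge c-d_{t-1}$. Therefore
\begin{equation}\label{eq:dt}
m(d_t-d_{t-1})\le\sum_{i\in E}I(Y;W_i|A,W_C)\le I(Y;W_E|A,W_C)+\kappa_m\le d_t+\kappa_m,
\end{equation}
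where
\begin{align*}
\kappa_m&=\sum_{i\in E}H(W_i|A,W_C)-H(W_E|A,W_C)\\
&=f(2P)-f(2P-m)-m\big(f(2P)-f(2P-1)\big)\\
&=m\,u(P-1)-(m-1)u(P)-u(P-m)\ \le\ mP\sigma.
\end{align*}
So $d_t/m\le d_{t-1}/(m-1)+P\sigma$. Summing over $1\le t\le r$,
\[
d_r\le P\Big(\frac{d_0}{P-r}+rP\sigma\Big)\le P(P^2+1)\sigma.
\]

\paragraph{Comparing the databases.}
Take $S\subseteq T-y$ with $|S|=r$, and put $\mu=I(Y;W_S)$. The messages are independent, so $I(Y;W_S)$ is a convex function of $|S|$. It vanishes for $S=\emptyset$ and is at most $c$ for $S=T-y$. Hence $\mu\le rc/(P+r-1)\le c/2$.

We have $I(Y;A|W_S)=c-d_r-\mu$ and $I(Y;\bA|W_S)=c-\mu$. By subadditivity,
\begin{align*}
N(c-d_r-\mu)&=\sum_nI(Y;A_n|W_S)\le\sum_nH(A_n|W_S)-H(\bA|W_S,Y)\\
&=Nf(2P)-P-F(P)+c-\mu\le Nu(P)+c-\mu.
\end{align*}
It follows that
\begin{equation}\label{eq:final}
(N-1)\,c/2\le Nd_r+Nu(P).
\end{equation}
Inserting the bounds on $c$, $d_r$ and $u(P)$, and using $P\ge2$,
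\[
\frac{N-1}{2N^2}\le N\Big(P^3+\frac{5P}2\Big)\sigma\le2NP^3\sigma.
\]
This is the required bound on $\sigma$.

For $K=5$, $P=2$, $N=2$ we keep the exact terms. By (\ref{eq:d0}) and (\ref{eq:dt}),
\[
d_1\le2d_0+\kappa_2\le2c-\tfrac12+4u(1)-3u(2).
\]
Then (\ref{eq:final}) gives $1\le\frac72c+8u(1)\le\frac78+\frac{23}2\sigma$. So $\sigma\ge1/92$, and $\eta\ge\frac{13}8+\frac1{184}=\frac{75}{46}$. \QED

\section{Discussion}
We have determined the optimal cost of linear schemes for two demands and for $K=2P+1$, and its asymptotic behavior for every $P$. We have also shown that $\eta_0$ is never the optimal cost when $K>2P$ and $P\nmid K$.

We have not determined $\eta^*$ in these cases. Even for $K=5$, $P=2$, $N=2$ we know only that $75/46\le\eta^*\le23/14$. The linear converse uses intersections of subspaces, which have no exact counterpart for general random variables, and the copy $Y$ replaces them only with some loss. We do not know whether nonlinear schemes can do better than linear ones.

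The exact value of $\el$ also remains open for $P\ge3$, $K\ge2P+2$ and $P\nmid K$. The scheme of Section \ref{sec:inner} applies there, but we prove its optimality only in the asymptotic sense of Theorem \ref{thm:lin}(c).

\end{document}
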